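\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{\it Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\Real}{{\rm Re}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title{Diamagnetic inequality and desingularizing weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a weight to improve the diamagnetic inequality, valid for every vector potential, and deduce sharp pointwise bounds and large time asymptotics for heat kernels of magnetic fields without symmetry.
\end{abstract}

\maketitle

\section{Introduction}

The magnetic Laplacian $H=-(\nabla-iA)^2$ on $\R^d$, $d\geq2$, describes a charged particle in the field $\mathsf B={\rm curl}\,A$. It also appears in probability: $e^{-tH}(x,y)/e^{t\Delta}(x,y)$ is the characteristic function of the line integral of $A$ along a Brownian bridge. The basic estimate is the diamagnetic inequality $|e^{-tH}(x,y)|\leq e^{t\Delta}(x,y)$ \cite{S}, which does not see the field at all. For fields bounded away from zero it can be improved by a factor exponentially small in $t$, see \cite{E,LT}.

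For decaying fields the effect is of critical order. Laptev and Weidl \cite{LW} found that a planar field of flux $2\pi\Phi$ produces a Hardy inequality governed by $\beta=\dist(\Phi,\mathbb Z)$. Kova\v r\'ik \cite{K1} proved that the heat kernel then decays as $t^{-1-\beta}$, provided that the field is radial, so that the variables separate. For exactly homogeneous potentials see \cite{FGK}. Without symmetry, the known results are in weighted $L^2$ spaces. Krej\v ci\v r\'ik \cite{Kr} and Cazacu and Krej\v ci\v r\'ik \cite{CK} found the decay exponent of $e^{-tH}:L^2(e^{|x|^2/4}dx)\rightarrow L^2$ for compactly supported fields, up to an arbitrarily small loss. Kova\v r\'ik \cite{K2} obtained threshold resolvent expansions, and time asymptotics between weighted spaces, for rapidly decaying planar fields. To our knowledge, the problem of a sharp pointwise bound, uniform in $x,y,t$, has remained open for non-radial fields, even for smooth ones with compact support.

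In this paper we solve this problem. Our estimates have the form
\begin{equation}
\label{ub}
\tag{$UB_w$}
|e^{-tH}(x,y)|\leq C\,e^{t\Delta}(x,y)\,\psi_s(x)\psi_s(y),\qquad \sqrt s=\frac{t}{\sqrt t+|x-y|},
\end{equation}
with $0\leq\psi_s\leq1$ and no loss in the Gaussian. For an \emph{arbitrary} vector potential we show that \eqref{ub} is equivalent to a growth estimate for solutions of $Hu=0$ (Theorem \ref{thm_crit}). We also give an explicit weight for which \eqref{ub} holds with a constant independent of $A$ (Theorem \ref{thm_expl}). In the plane this weight is determined by the fluxes through circles. For instance, if $\int\log(2+|x|)|\mathsf B|dx<\infty$, one can take
$$
\psi_s(x)=\Big(\frac{1+|x|}{1+|x|+\sqrt s}\Big)^\beta\ \text{ if }\beta>0,\qquad
\psi_s(x)=\frac{\log(2+|x|)}{\log(2+|x|+\sqrt s)}\ \text{ if }\beta=0,\ \mathsf B\neq0.
$$
For fields that are asymptotically homogeneous in the Dini sense we prove the matching bound
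\begin{equation}
\label{ulb}
\tag{$ULB_w$}
e^{-tH}(x,x)\approx t^{-\frac d2}\psi_t(x)^2,\qquad t>0,
\end{equation}
which in the plane holds for all $x$ outside a disc (Theorem \ref{thm_two}), and we find the large time asymptotics (Theorem \ref{thm_as}). (We write $a\approx b$ if $a/b$ lies between two positive constants.) Theorem \ref{thm_many} treats Aharonov-Bohm poles, uniformly in their positions, and the $N$-anyon Hamiltonian.

The scheme of the proof comes from the work of Kinzebulatov and Sem\"enov \cite{KS} on the fractional Kolmogorov operator, which develops ideas of \cite{MS,N}. There, a Lyapunov function is truncated at the scale set by the time, and the resulting weight is shown to satisfy an $(L^1,L^1)$ bound. This bound and the unweighted estimate give the upper bound. The lower bound is then extracted from the upper bound and an approximate conservation law.

The verification of the $(L^1,L^1)$ bound in \cite{KS} rests on positivity, as does the ground state transform \cite{GS}. It is of no use here, because accretivity in a weighted $L^1$ space is checked through Kato's inequality, which erases $A$. Instead, we compare the Lyapunov function with the spherical $L^2$ means of solutions of $Hu=0$, following Carleman \cite{C}, and then pass to the semigroup by a finite iteration over the powers of $H$. The passage from elliptic to parabolic estimates has precedents in \cite{A,CJKS}. For the local behaviour of solutions near magnetic singularities see \cite{FFT,SV}, and for heat kernel asymptotics on smooth asymptotically conic manifolds see \cite{Sh}.

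Let us note that our lower bounds concern the diagonal and the region $|x|,|y|\ll\sqrt t$. Some restriction is unavoidable, since magnetic heat kernels have zeros (Remark \ref{rem_ab}).

\tableofcontents

\section{Desingularization of a dominated semigroup}

Let $\Omega\subset\R^d$ be open. Functions on $\Omega$ are extended by zero, and $\langle u\rangle:=\int u\,dx$, $\langle u,v\rangle:=\langle u\bar v\rangle$. Let $H\geq0$ be a self-adjoint operator in $L^2(\Omega)$ such that
\begin{equation}
\label{dom}
\tag{$D$}
|e^{-tH}f|\leq e^{t\Delta}|f|,\qquad t>0.
\end{equation}
Then $e^{-tH}$ has a kernel $k_t(x,y)\equiv e^{-tH}(x,y)=\overline{k_t(y,x)}$, and $|k_t(x,y)|\leq e^{t\Delta}(x,y)$. On the diagonal we put $k_{2t}(x,x):=\langle|k_t(x,\cdot)|^2\rangle$. Pointwise inequalities are understood a.e.\ for each fixed time.

Let $m\geq1$ be an integer. A \emph{weight of order $m$} is a family $\psi_s:\R^d\rightarrow[0,1]$, $s>0$, with
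$$
\psi_{s'}\leq\psi_s\leq2^m\psi_{s'}\quad\text{whenever }s\leq s'\leq4s.
$$
For $s=s(t,x,y)$ as in \eqref{ub}, this gives
\begin{equation}
\label{shift}
\psi_s\leq2^m\big(1+|x-y|/\sqrt t\big)^m\psi_t.
\end{equation}
Set $F_s(x):=\langle|k_s(x,\cdot)|e^{|x-\cdot|/\sqrt s}\rangle$. By \eqref{dom}, $F_s\leq C(d)$.

\begin{theorem}
\label{thm_abs}
For a weight of order $m$, the bound \eqref{ub} is equivalent to
\begin{equation}
\label{l1}
\tag{$L^1_w$}
F_s(x)\leq c_1\psi_s(x),\qquad s>0.
\end{equation}
Each of the constants $C$, $c_1$ is controlled by the other one, $d$ and $m$.
\end{theorem}

\begin{remark}
Condition \eqref{l1} says that $\|\rho\,e^{-sH}f\|_1\leq c_1\|\rho\,\psi_sf\|_1$ for all $\rho=e^{|\cdot-a|/\sqrt s}$, $a\in\R^d$. It takes the place of the $(L^1,L^1)$ hypothesis in \cite[Theorem 1]{KS}. The factor $\rho$ is what preserves the exact Gaussian.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_abs}]
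Integrating \eqref{ub} and using \eqref{shift}, we get \eqref{l1}. Conversely, assume \eqref{l1}. Choose $\tau\in\{4^j\mid j\in\mathbb Z\}$ with $\frac{s}{16}<\tau\leq\frac s4$, and put $t':=t-2\tau$. Then $\frac t2\leq t'\leq t$ and $\frac{|x-y|}{2t'}\leq\frac{1}{\sqrt\tau}$. Since $|z-w|^2\geq|x-y|^2-2|x-y|(|x-z|+|y-w|)$, we have
$$
e^{t'\Delta}(z,w)\leq2^{\frac d2}e^{t\Delta}(x,y)\,e^{|x-z|/\sqrt\tau}e^{|y-w|/\sqrt\tau}.
$$
Writing $e^{-tH}=e^{-\tau H}e^{-t'H}e^{-\tau H}$ and applying \eqref{dom} to the middle factor, we obtain
$$
|k_t(x,y)|\leq2^{\frac d2}e^{t\Delta}(x,y)F_\tau(x)F_\tau(y)\leq2^{\frac d2}16^mc_1^2\,e^{t\Delta}(x,y)\psi_s(x)\psi_s(y).\qedhere
$$
\end{proof}

An invariant function turns the upper bound into a lower bound.

\begin{proposition}
\label{prop_low}
Assume \eqref{ub} with a weight of order $m$. Let $\Psi$ have polynomial growth and satisfy $e^{-tH}\Psi=\Psi$, $t>0$. Suppose that, for all $x$ in a set $X\subset\{\Psi\neq0\}$,
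\begin{equation}
\label{compat}
\psi_t(x)|\Psi(y)|\leq c_2|\Psi(x)|\big(1+|x-y|/\sqrt t\big)^m,\qquad y\in\R^d,\quad t>0.
\end{equation}
Then \eqref{ulb} holds on $X$, with constants depending only on $d,m,C,c_2$.
\end{proposition}

\begin{proof}
By \eqref{ub} and \eqref{shift}, for all $x$,
\begin{equation}
\label{diag}
k_{2t}(x,x)\leq C't^{-\frac d2}\psi_t(x)^2.
\end{equation}
For $x\in X$, the inequality $|\Psi(x)|\leq\langle|k_t(x,\cdot)||\Psi|\rangle$ and \eqref{compat} give
$$
\psi_t(x)\leq c_2\big\langle|k_t(x,\cdot)|(1+|x-\cdot|/\sqrt t)^m\big\rangle.
$$
By \eqref{ub} and \eqref{shift}, the region $|x-\cdot|>K\sqrt t$ contributes at most $\frac12\psi_t(x)$ if $K=K(d,m,C,c_2)$ is large. The Cauchy-Schwarz inequality on $B(x,K\sqrt t)$ now yields $\psi_t(x)\leq C''t^{\frac d4}k_{2t}(x,x)^{\frac12}$.
\end{proof}

\section{Heat kernel $e^{-tH}(x,y)$ for $H=-(\nabla-iA)^2$}

\textbf{1.}~Let $d\geq2$, $A\in L^2_{\loc}(\Omega;\R^d)$, $D:=\nabla-iA$. Let $\Q$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|u\|_2+\|Du\|_2$, and let $H$ be the operator of the form $\|Du\|_2^2$ on $\Q$. Poles, solenoids and obstacles are included by removing them from $\Omega$. For open $G\subset\Omega$ let $H_G$ be the same operator with $\Omega$ replaced by $G$. We use the diamagnetic inequality in the form
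\begin{equation}
\label{dia}
|e^{-tH_G}f|\leq e^{t\Delta_G}|f|,
\end{equation}
where $\Delta_G$ is the Dirichlet Laplacian, see \cite{S,LM}. In particular, \eqref{dom} holds.

For open $G\subset\R^d$ we say that $Hu=f$ in $G$ if $\chi u\in\Q$ for all $\chi\in C_c^\infty(G)$, and $\langle Du,Dv\rangle=\langle f,v\rangle$ for all $v\in C_c^\infty(G\cap\Omega)$. If $f=0$, we call $u$ \emph{$H$-harmonic}.

A \emph{scale function of order $m$} is a non-decreasing $h:\,]0,\infty[\,\rightarrow\,]0,\infty[$ with $h(2r)\leq2^mh(r)$. Given a centre $o\in\R^d$, it defines the weight
\begin{equation}
\label{weight}
\psi_s(x):=\frac{h(|x-o|)}{h(|x-o|+\sqrt s)}.
\end{equation}
Consider the following condition: for all $0<r\leq R$ and all $u$ that are $H$-harmonic in $B(o,R)$,
\begin{equation}
\label{ell}
\tag{$E$}
\|u\|_{L^\infty(B(o,r))}\leq c_E\frac{h(r)}{h(R)}\|u\|_{L^\infty(B(o,R))}.
\end{equation}

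\begin{theorem}
\label{thm_crit}
{\rm(\textit{i})} The bound \eqref{ub} with the weight \eqref{weight} holds if and only if \eqref{ell} holds.

{\rm(\textit{ii})} Suppose that \eqref{ell} holds at every centre $x\in\Omega$ with a scale function $h_x$, the constants $m$, $c_E$ being independent of $x$. Then \eqref{ub} holds with $\psi_s(x)=h_x(0+)/h_x(\sqrt s)$.

In both cases $C$ depends only on $d,m,c_E$.
\end{theorem}

\textbf{2.}~We now construct scale functions. Let $D_\tau$ be the part of $D$ tangent to the sphere $S=\partial B(o,r)$. For a.e.\ $r$ put
$$
\mu_o(r):=\inf\Big\{r^2\int_S|D_\tau v|^2\ \Big|\ v\in C_c^\infty(\Omega),\ \int_S|v|^2=1\Big\}.
$$
If $d=2$ and $S\subset\Omega$, then a Fourier expansion gives, as in \cite{LW},
\begin{equation}
\label{flux}
\mu_o(r)=\dist(\Phi(o,r),\mathbb Z)^2,\qquad\Phi(o,r):=\frac1{2\pi}\oint_SA.
\end{equation}

Let $\mu:\,]0,\infty[\,\rightarrow[0,m^2]$ be measurable. Let $h_n$ solve
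$$
(r^{d-1}h')'=\mu(r)r^{d-3}h\ \text{ on }[1/n,\infty[,\qquad h_n'(1/n)=0,\quad h_n(1)=1.
$$
The logarithmic derivatives $rh_n'/h_n$ solve the Riccati equation
\begin{equation}
\label{ric}
rp'+p^2+(d-2)p=\mu,
\end{equation}
so they stay in $[0,m]$ and increase with $n$. Hence $h_\mu:=\lim_nh_n$ is a scale function of order $m$. It is a Lyapunov function of $-\Delta+\mu(|x|)|x|^{-2}$. If $\mu\equiv\sigma(\sigma+d-2)$, $\sigma\geq0$, then $h_\mu(r)=r^\sigma$.

\begin{theorem}
\label{thm_expl}
If $0\leq\mu\leq\mu_o\wedge m^2$, then \eqref{ell} holds with $h=h_\mu$ and $c_E=c_E(d,m)$. Consequently, both parts of Theorem \ref{thm_crit} apply to every vector potential, with $C=C(d,m)$.
\end{theorem}

\begin{corollary}
\label{cor_pow}
{\rm(\textit{i})} Let $\sigma\geq0$ and $\mu_o(r)\geq\sigma(\sigma+d-2)-\delta(r)$ for $r\geq1$, where $\delta\geq0$, $\int_1^\infty\delta(r)\frac{dr}r<\infty$. Then \eqref{ub} holds with $h(r)=(1+r)^\sigma$.

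{\rm(\textit{ii})} If $d=2$ and $\mu_o>0$ on a set of positive measure, then \eqref{ub} holds with $h(r)=\log(2+r)$.
\end{corollary}

By \eqref{flux}, in the plane (\textit{i}) applies with $\sigma=\dist(\Phi,\mathbb Z)$ as soon as $\int^\infty|\Phi(o,r)-\Phi|\frac{dr}r<\infty$. Part (\textit{ii}) applies if $o$ is a Lebesgue point of $\mathsf B$ with $\mathsf B(o)\neq0$. This gives the two weights displayed in the introduction.

\medskip

\textbf{3.}~Next, assume that for some $R_0\geq2$ we have $\{|x|\geq R_0\}\subset\Omega$ and, on this set,
\begin{equation}
\label{ah}
\tag{$A_\infty$}
A=A_\infty+A_1,\quad A_\infty(x)=\frac{a(\hat x)}{|x|},\quad|A_1(x)|\leq\frac{\omega(|x|)}{|x|},\quad\int^\infty\omega(r)\frac{dr}r<\infty.
\end{equation}
Here $\hat x=x/|x|$, $a$ is a smooth tangent field on $S^{d-1}$, and $\omega$ is non-increasing. Nothing more is assumed in $B(0,R_0)$.

Let $\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of the magnetic Laplacian on $S^{d-1}$ with potential $a$, and $\phi_j$ the orthonormal eigenfunctions. Let $n$ be the multiplicity of $\lambda_1$, and define $\sigma\geq0$ by $\sigma(\sigma+d-2)=\lambda_1$. We call $d=2$, $\lambda_1=0$ the \emph{logarithmic case}. In this case we also assume that $\int^\infty\omega(r)\log r\frac{dr}r<\infty$ and that $\mu_o>0$ on a set of positive measure for some $o$. A translation changes $A_\infty$ by $O(|x|^{-2})$, so we may take $o=0$. Put
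$$
h(r):=\log(2+r)\ \text{ in the logarithmic case},\qquad h(r):=(1+r)^\sigma\ \text{ otherwise},
$$
and define $\psi_s$ by \eqref{weight} with $o=0$.

\begin{theorem}
\label{thm_two}
Under these assumptions \eqref{ub} holds. There are functions $\Psi_1,\dots,\Psi_n$, $H$-harmonic in $\R^d$, such that
$$
|\Psi_j(x)|\leq Ch(|x|),\qquad\Psi_j(x)=h(|x|)\big(\phi_j(\hat x)+o(1)\big)\ \text{ as }|x|\rightarrow\infty.
$$
If $\Sigma\subset S^{d-1}$ is closed and $\sum_{j\leq n}|\phi_j|^2>0$ on $\Sigma$, then for some $R_1$ the bound \eqref{ulb} holds on $\{|x|\geq R_1,\ \hat x\in\Sigma\}$. For $d=2$ one can take $\Sigma=S^1$.
\end{theorem}

\begin{theorem}
\label{thm_as}
Under the same assumptions, put $c_\sigma:=2^{1-d-2\sigma}/\Gamma(\sigma+\frac d2)$. For every $\delta>0$ there are $\varepsilon,t_0>0$ such that, for $t\geq t_0$ and $|x|,|y|\leq\varepsilon\sqrt t$,
$$
\Big|t^{\frac d2}h(\sqrt t)^2e^{-tH}(x,y)-c_\sigma\sum_{j=1}^n\Psi_j(x)\overline{\Psi_j(y)}\Big|\leq\delta\,h(|x|)h(|y|).
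$$
\end{theorem}

\begin{corollary}
\label{cor_norm}
$\|e^{-tH}\|_{L^2(e^{|x|^2/4}dx)\rightarrow L^2}\approx t^{-\frac d4}h(\sqrt t)^{-1}$ for $t\geq1$.
\end{corollary}

This removes the loss in the exponent in \cite{Kr,CK}, and identifies the logarithmic gain for integer flux.

\begin{remark}
Let $d=2$, let $A$ be $C^1$ outside a disc, and let $|\mathsf B(x)|\leq C|x|^{-2}(\log|x|)^{-3-\epsilon}$ there. Set $\Phi:=\lim_{r\rightarrow\infty}\Phi(0,r)$. A gauge transformation brings $A$, for large $r$, to the form
$$
r^{-1}\Big(\Phi-\int_r^\infty\mathsf B(\rho,\theta)\rho\,d\rho\Big)e_\theta .
$$
So \eqref{ah} holds with $\omega=C(\log r)^{-2-\epsilon}$ and $\sigma=\dist(\Phi,\mathbb Z)$. If $\Phi\notin\frac12+\mathbb Z$, then $n=1$, and Theorem \ref{thm_as} gives $|e^{-tH}(x,y)|\approx t^{-1}\psi_t(x)\psi_t(y)$ for $R_1\leq|x|,|y|\leq\varepsilon\sqrt t$.
\end{remark}

\textbf{4.}~Finally, we consider two potentials with many singularities.

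(a) \emph{Aharonov-Bohm poles.} Let $a_1,\dots,a_N\in\R^2$ be distinct, $\Omega=\R^2\setminus\{a_j\}$, and $A=\sum_j\alpha_j\nabla\arg(x-a_j)$, $\alpha_j\in\R$. Put
$$
\beta(x,r):=\dist\Big(\sum_{|a_j-x|\leq r}\alpha_j,\ \mathbb Z\Big).
$$

(b) \emph{Anyons.} Let $N\geq2$, $d=2N$, $x=(z_1,\dots,z_N)\in\mathbb C^N$. For a set $I$ of pairs $j<k$ put
$$
\Omega_I:=\{z_j\neq z_k\text{ for }(j,k)\in I\},\qquad A_I:=\alpha\sum_{(j,k)\in I}\nabla\arg(z_j-z_k).
$$
Let $\Omega$, $A$ correspond to the set of all pairs. For $(\Omega_I,A_I)$ the function $\mu_0$ is a constant, which we write as $\sigma_I(\sigma_I+d-2)$, $\sigma_I\geq0$. Put
$$
\beta(x,r):=\sigma_{I(x,r)},\qquad I(x,r):=\{(j,k)\mid|z_j-z_k|\leq r\}.
$$
Here $H$ acts in all of $L^2(\mathbb C^N)$. The kernel for identical particles is obtained by symmetrization.

\begin{theorem}
\label{thm_many}
In both cases \eqref{ub} holds with
$$
\psi_s(x)=\exp\Big(-\int_0^{\sqrt s}\beta(x,r)\frac{dr}r\Big).
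$$
The constant depends only on $N$ in case {\rm(a)}, and on $N,\alpha$ in case {\rm(b)}. In case {\rm(b)}, $\sigma_I\geq\dist(\alpha|I|,\mathbb Z)$. Moreover, with the same dependence of the constants,
\begin{align*}
&{\rm(a)}\quad e^{-tH}(x,x)\approx t^{-1}\prod_j\Big(1\wedge\frac{|x-a_j|^2}{t}\Big)^{\alpha_j}&&\text{if }\alpha_j>0,\ \sum_j\alpha_j\leq\frac12,\\
&{\rm(b)}\quad e^{-tH}(x,x)\approx t^{-N}\prod_{j<k}\Big(1\wedge\frac{|z_j-z_k|^2}{t}\Big)^{\alpha}&&\text{if }0<\alpha\leq\frac1{N(N-1)}.
\end{align*}
\end{theorem}

\section{Proof of Theorem \ref{thm_crit}: The $(L^1,L^1)$ bound}

We take $o=0$ and write $B_r:=B(0,r)$, $\|u\|_{(r)}:=\|u\|_{L^\infty(B_r)}$.

\begin{lemma}
\label{lem_cut}
{\rm(\textit{i})} Assume \eqref{ub} with a weight of order $m$. If $u$ is $H$-harmonic in $B_R$, then
$$
|u(x)|\leq C\psi_{R^2}(x)R^{-\frac d2}\|u\|_{L^2(B_R)},\qquad x\in B_{R/4}.
$$
In particular, for every $A$,
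\begin{equation}
\label{mv}
\|u\|_{(R/4)}\leq C(d)R^{-\frac d2}\|u\|_{L^2(B_R)}.
\end{equation}

{\rm(\textit{ii})} If $u$ is $H$-harmonic in $\R^d$ and has polynomial growth, then $e^{-tH}u=u$.
\end{lemma}

\begin{proof}
Testing the equation with $\zeta^2u$ gives Caccioppoli's inequality $\|\zeta Du\|_2\leq2\|u\nabla\zeta\|_2$ for real $\zeta\in C_c^\infty(B_R)$. Let $\chi\in C_c^\infty(B_{3R/4})$ be a standard cut-off function equal to $1$ on $B_{R/2}$. Then $\chi u\in D(H)$, and
$$
f:=H(\chi u)=-2\nabla\chi\cdot Du-u\Delta\chi
$$
is supported in $\{\frac R2\leq|y|\leq\frac{3R}4\}$. By Caccioppoli's inequality, $\|f\|_1\leq CR^{\frac d2-2}\|u\|_{L^2(B_R)}$. We have
\begin{equation}
\label{duh}
\chi u=e^{-tH}(\chi u)+\int_0^te^{-\tau H}f\,d\tau.
\end{equation}

(\textit{i}) Take $t=R^2$, $x\in B_{R/4}$. By \eqref{ub} and \eqref{shift}, the first term of \eqref{duh} obeys the required bound. For $y\in{\rm supp}\,f$ we have $\frac R4\leq|x-y|\leq R$. Hence $\sqrt{s(\tau,x,y)}\geq\frac{\tau}{2R}$, and
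$$
|k_\tau(x,y)|\leq C\tau^{-\frac d2}(R^2/\tau)^me^{-\frac{R^2}{64\tau}}\psi_{R^2}(x).
$$
The integral of the right-hand side over $0<\tau<R^2$ is $CR^{2-d}\psi_{R^2}(x)$, and (\textit{i}) follows. Taking $\psi\equiv1$ gives \eqref{mv}.

(\textit{ii}) Fix $t$ and let $R\rightarrow\infty$ in \eqref{duh}. By \eqref{dom}, the last term tends to zero locally uniformly.
\end{proof}

The next lemma extends \eqref{ell} to functions that are not $H$-harmonic.

\begin{lemma}
\label{lem_it}
Assume \eqref{ell}. Let $u_0,\dots,u_m$ be bounded in $B_R$, and let $Hu_j=u_{j+1}$ in $B_R$ for $j<m$. Then
$$
\|u_0\|_{(r)}\leq C\frac{h(r)}{h(R)}\sum_{j=0}^mR^{2j}\|u_j\|_{(R)},\qquad 0<r\leq R,\quad C=C(m,c_E).
$$
\end{lemma}

\begin{proof}
Put $R_k:=2^{-k}R$. Let $Hu=f$ in $B_R$, and set $w_k:=(H_{\Omega\cap B_{R_k}})^{-1}f$. By \eqref{dia},
\begin{equation}
\label{wk}
|w_k|\leq R_k^2\|f\|_{(R_k)}.
\end{equation}
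Write
$$
u=(u-w_0)+\sum_{k=1}^l(w_{k-1}-w_k)+w_l.
$$
The first term is $H$-harmonic in $B_R$, and $w_{k-1}-w_k$ is $H$-harmonic in $B_{R_k}$. Applying \eqref{ell} to each of them and using $h(R_{k-1})\leq2^mh(R_k)$, we get
\begin{equation}
\label{step}
\frac{\|u\|_{(R_l)}}{h(R_l)}\leq C\frac{\|u\|_{(R)}}{h(R)}+C\sum_{k=0}^lR_k^2\frac{\|f\|_{(R_k)}}{h(R_k)}.
\end{equation}

Normalize $\sum_jR^{2j}\|u_j\|_{(R)}=1$ and put $b_j(l):=R^{2j}\|u_j\|_{(R_l)}h(R)/h(R_l)$. Then $b_m(l)\leq2^{ml}$, and by \eqref{step}
$$
b_j(l)\leq C+C\sum_{k=0}^l4^{-k}b_{j+1}(k),\qquad j<m.
$$
Since $\sum_{k\leq l}2^{(j-1)k}\leq2\cdot2^{jl}$ for $j\geq0$, downward induction gives $b_j(l)\leq C2^{jl}$. The case $j=0$ is the assertion for $r=R_l$. Other values of $r$ follow by the doubling property of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
If \eqref{ub} holds with the weight \eqref{weight}, then Lemma \ref{lem_cut}(\textit{i}) gives \eqref{ell} for $r\leq\frac R4$. For $r>\frac R4$ condition \eqref{ell} is trivial.

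Conversely, assume \eqref{ell}. Put $R=\sqrt s$. Let $f$ have compact support and $|f(z)|\leq e^{|z|/R}$. Set $u_j:=H^je^{-sH}f$. By Lemma \ref{lem_der} in the appendix, $R^{2j}\|u_j\|_{(R)}\leq C(d,j)$. So Lemma \ref{lem_it} gives $\|e^{-sH}f\|_{(r)}\leq Ch(r)/h(R)$ for $r\leq R$. Take the supremum over $f$. Since $|x-z|\leq|z|+R$ for $x\in B_R$, we obtain
\begin{equation}
\label{main}
\|F_s\|_{L^\infty(B(o,r))}\leq C\frac{h(r)}{h(\sqrt s)},\qquad0<r\leq\sqrt s.
\end{equation}
Together with $F_s\leq C(d)$, this is \eqref{l1} for the weight \eqref{weight}. Theorem \ref{thm_abs} completes the proof of (\textit{i}).

For (\textit{ii}), let $x\in\Omega$ be a Lebesgue point of $F_s$. Use \eqref{main} with $o=x$ and let $r\downarrow0$. This gives $F_s(x)\leq Ch_x(0+)/h_x(\sqrt s)$, and Theorem \ref{thm_abs} applies again.
\end{proof}

\section{Proof of Theorem \ref{thm_expl}: The Lyapunov function}

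Again $o=0$. Denote by $[v](r)$ the quadratic mean of $v$ over $\partial B_r$, and by $D_r$ the radial part of $D$. By approximation with $C_c^\infty(\Omega)$ functions, every $v\in\Q$ satisfies $\nabla|v|^2=2\Real(\bar vDv)\in L^1$ and, for a.e.\ $r$,
\begin{equation}
\label{sph}
|[v]'|\leq[D_rv],\qquad[D_\tau v]^2\geq\mu r^{-2}[v]^2,
\end{equation}
whenever $\mu\leq\mu_o$.

\begin{lemma}
\label{lem_car}
Let $u$ be $H$-harmonic in $B_R$, and let $\mu\leq\mu_o$ on $]0,R[$. Then $[u]/h_\mu$ is non-decreasing on $]0,R[$. In particular, so is $[u]$.
\end{lemma}

\begin{proof}
Put $U:=[u]$. Testing the equation with $\zeta(|x|)u$ and taking real parts, we find
$$
\frac12r^{d-1}(U^2)'(r)=\frac1{|S^{d-1}|}\int_{B_r}|Du|^2.
$$
Thus $U^2$ is $C^1$ and non-decreasing. Let $]r_0,R[$ be the interval where $U>0$. There, by \eqref{sph},
$$
(r^{d-1}UU')'=r^{d-1}[Du]^2\geq r^{d-1}\big((U')^2+\mu r^{-2}U^2\big),
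$$
that is, $(r^{d-1}U')'\geq\mu r^{d-3}U$. So the Wronskian $r^{d-1}(U'h_n-Uh_n')$ is non-decreasing on $]r_1,R[$, where $r_1:=r_0\vee\frac1n$. As $r\downarrow r_1$ we have $U'h_n\geq0$ and $Uh_n'\rightarrow0$. Hence the Wronskian is non-negative, and $U/h_n$ is non-decreasing on $]r_1,R[$. Now let $n\rightarrow\infty$.
\end{proof}

For $r<\frac R4$, inequality \eqref{mv} and Lemma \ref{lem_car} give
\begin{equation}
\label{car}
\|u\|_{(r)}\leq C[u](4r)\leq C\frac{h_\mu(4r)}{h_\mu(R)}\|u\|_{(R)}\leq C4^m\frac{h_\mu(r)}{h_\mu(R)}\|u\|_{(R)}.
\end{equation}
This proves Theorem \ref{thm_expl}. \hfill\qed

\begin{proof}[Proof of Corollary \ref{cor_pow}]
(\textit{i}) We may assume $\sigma>0$. Take $\mu:=(\sigma(\sigma+d-2)-\delta)_+\mathbf 1_{r>1}$ and $p:=rh_\mu'/h_\mu$. By \eqref{ric}, $q:=\sigma-p$ satisfies $0\leq q\leq\sigma$ and
$$
rq'+(\sigma+d-2)q\leq\delta,\qquad r>1.
$$
Therefore $\int_1^\infty q\frac{dr}r<\infty$, and $h_\mu\approx(1+r)^\sigma$.

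(\textit{ii}) Take a bounded $\mu\leq\mu_o$, not a.e.\ zero, with compact support in $]0,\infty[$. Then $h_\mu$ is constant near $0$, and equals $c+c'\log r$ with $c'>0$ for large $r$.
\end{proof}

\begin{remark}
In the plane, Theorem \ref{thm_expl} is sharp for every flux profile. Let $\beta:\,]0,\infty[\,\rightarrow[0,\frac12]$ be measurable, and let $A=\beta(|x|)x^\perp/|x|^2$ on $\Omega=\R^2\setminus\{0\}$. Then $\mu_0=\beta^2$. The function $\Psi:=h_{\beta^2}(|x|)$ solves $H\Psi=0$ in $\Omega$, and it is bounded and has finite energy near $0$. A logarithmic cut-off shows that it is $H$-harmonic in $\R^2$. By Lemma \ref{lem_cut}(\textit{ii}) and Proposition \ref{prop_low}, \eqref{ulb} holds on all of $\Omega$.
\end{remark}

\section{Proof of Theorem \ref{thm_two}: The two-sided bound}

\textit{\textbf{Step 1:} The upper bound.} By the triangle inequality, $\sqrt{\mu_0(r)}\geq\sqrt{\lambda_1}-\omega(r)$ for $r\geq R_0$. So Corollary \ref{cor_pow} gives \eqref{ub}, and Theorem \ref{thm_crit} gives \eqref{ell}.

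\medskip

\textit{\textbf{Step 2:} Construction of $\Psi_j$.} Put $G(r):=\log r$ in the logarithmic case and $G(r):=r^{2-d}$ otherwise. Write $|||w|||_r:=r^{-\frac d2}\|w\|_{L^2(B_r)}$.

\begin{claim}
\label{cl_h}
$|||w|||_r\leq CG(r)^{\frac12}\|Dw\|_2$ for $w\in\Q$, $r\geq R_0$.
\end{claim}

\begin{proof}
For $d\geq3$ this follows from Hardy's inequality and $|\nabla|w||\leq|Dw|$. Let $d=2$. It suffices to consider large $r$. By the second inequality in \eqref{sph}, there is $r_1$ with $[w](r_1)\leq C\|Dw\|_2$. We can take $r_1\in[r,2r]$ if $\lambda_1>0$, and $r_1$ in a fixed compact subset of $]0,\infty[$ in the logarithmic case. By the first inequality in \eqref{sph},
$$
[w](\rho)\leq[w](r_1)+C|\log(\rho/r_1)|^{\frac12}\|Dw\|_2.
$$
It remains to square this and integrate against $\rho\,d\rho$ over $]0,r[$.
\end{proof}

Let $\dot\Q$ be the completion of $\Q$ in the norm $\|Dw\|_2$. By Claim \ref{cl_h}, it consists of functions that belong to $\Q$ locally, and the claim holds on $\dot\Q$.

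Fix $j\leq n$. Put $v_0:=|x|^\sigma\phi_j(\hat x)$, or $v_0:=\phi_j(\hat x)\log|x|$ in the logarithmic case. With $D_\infty:=\nabla-iA_\infty$, we have $D_\infty^2v_0=0$ for $x\neq0$. Let $v$ be a smooth function that vanishes on $B_{R_0}$ and equals $v_0$ outside $B_{2R_0}$. Put $\rho_k:=2^kR_0$, $k\geq0$. Let $\chi_k$ be a standard dyadic partition of unity on $\{|x|\geq R_0\}$, with $\chi_k$ supported in $\{\frac{\rho_k}2\leq|x|\leq2\rho_k\}$. By the Riesz theorem, there are $w_k\in\dot\Q$ with
$$
\langle Dw_k,Dz\rangle=\langle Dv,D(\chi_kz)\rangle,\qquad z\in\dot\Q.
$$

For $k\geq3$ we have $\langle D_\infty v,D_\infty(\chi_kz)\rangle=0$. So the right-hand side equals
$$
\langle-iA_1v,D(\chi_kz)\rangle+\langle D_\infty v,-iA_1\chi_kz\rangle.
$$
Since $|v|+|x||D_\infty v|\leq Ch(|x|)$, its modulus is at most
$$
C\omega(\rho_k/2)h(\rho_k)\rho_k^{\frac d2-1}\big(\|Dz\|_2+\rho_k^{\frac d2-1}|||z|||_{2\rho_k}\big).
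$$
By Claim \ref{cl_h}, it follows that
$$
\|Dw_k\|_2\leq C\epsilon_k\frac{h(\rho_k)}{G(\rho_k)^{1/2}},\qquad\epsilon_k:=\omega(\rho_k/2)\rho_k^{d-2}G(\rho_k).
$$
For $k\leq2$ the same bound holds with $\epsilon_k:=1$. Our assumptions on $\omega$ mean that $\sum_k\epsilon_k<\infty$.

The function $\Theta:=G^{\frac12}/h$ is comparable to $r^{1-\frac d2-\sigma}$, or to $(\log r)^{-\frac12}$ in the logarithmic case. In either case it is comparable to a function decreasing to $0$. We claim that
\begin{equation}
\label{corr}
|||w_k|||_r\leq C\epsilon_kh(r)\Big(1\wedge\frac{\Theta(r)}{\Theta(\rho_k)}\Big),\qquad r\geq R_0.
\end{equation}
For $r\geq\rho_k/8$ this is Claim \ref{cl_h}. For $r<\rho_k/8$, note that $w_k$ is $H$-harmonic in $B_{\rho_k/2}$. So Lemma \ref{lem_cut}(\textit{i}) gives
$$
\|w_k\|_{(r)}\leq C\frac{h(r)}{h(\rho_k)}|||w_k|||_{\rho_k/2}\leq C\epsilon_kh(r).
$$

By \eqref{corr}, the series $w:=\sum_kw_k$ converges in $L^2_{\loc}$, and by dominated convergence $|||w|||_r=o(h(r))$ as $r\rightarrow\infty$. On a fixed ball all but finitely many terms are $H$-harmonic. So, by Caccioppoli's inequality, $\sum_kDw_k$ converges in $L^2_{\loc}$ too. Therefore $\Psi_j:=v-w$ is $H$-harmonic in $\R^d$, and \eqref{mv} gives $|\Psi_j|\leq Ch$.

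Where $A$ is bounded, the equation $Hu=f$ reads
\begin{equation}
\label{reg}
\Delta u=i\,{\rm div}(Au)+iA\cdot\nabla u+|A|^2u-f.
\end{equation}
The interior $W^{1,p}$ estimates then bound the local H\"older norms of $u$ in terms of the suprema of $|A|$, $|u|$, $|f|$. Hence the functions $\Psi_j(r\,\cdot)/h(r)$, $r$ large, are equicontinuous on $\{\frac12\leq|x|\leq2\}$. They converge there to $|x|^\sigma\phi_j(\hat x)$ in $L^2$, and therefore uniformly.

\medskip

\textit{\textbf{Step 3:} The lower bound.} By Lemma \ref{lem_cut}(\textit{ii}), $e^{-tH}\Psi_j=\Psi_j$. If $R_1$ is large, the set $\{|x|\geq R_1,\ \hat x\in\Sigma\}$ is covered by the sets $X_j:=\{|\Psi_j|\geq ch\}$, $j\leq n$, for some $c>0$. On $X_j$ condition \eqref{compat} holds, because
$$
\psi_t(x)h(|y|)\leq h(|x|)\frac{h(|x|+|x-y|)}{h(|x|+\sqrt t)}\leq2^mh(|x|)\big(1+|x-y|/\sqrt t\big)^m.
$$
So Proposition \ref{prop_low} applies. For $d=2$ the eigenfunctions can be chosen of constant modulus, so $\Sigma=S^1$ is admissible. \hfill\qed

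\section{Proof of Theorem \ref{thm_as}: The large time asymptotics}

Let $H_\infty$ be the operator with potential $A_\infty$ on $\R^d\setminus\{0\}$. Separation of variables gives (cf.\ \cite{Ch})
\begin{equation}
\label{model}
e^{-H_\infty}(x,y)=\frac{e^{-\frac{|x|^2+|y|^2}4}}{2(|x||y|)^{\frac d2-1}}\sum_{j\geq1}I_{\nu_j}\Big(\frac{|x||y|}2\Big)\phi_j(\hat x)\overline{\phi_j(\hat y)},\qquad\nu_j^2:=\lambda_j+\frac{(d-2)^2}4.
\end{equation}
Here $\nu_1=\sigma+\frac d2-1$. The numbers $\|\phi_j\|_\infty$ grow at most polynomially in $j$, the $\nu_j$ grow like a positive power of $j$, and $1\leq\Gamma(\nu+1)(2/z)^\nu I_\nu(z)\leq e^{z^2/4}$. Hence, as $x,y\rightarrow0$,
\begin{equation}
\label{model2}
e^{-H_\infty}(x,y)=c_\sigma|x|^\sigma|y|^\sigma\Big(\sum_{j\leq n}\phi_j(\hat x)\overline{\phi_j(\hat y)}+o(1)\Big).
\end{equation}

\begin{claim}
\label{cl_conv}
$t^{\frac d2}k_t(\sqrt t\,x,\sqrt t\,y)\rightarrow e^{-H_\infty}(x,y)$ as $t\rightarrow\infty$, locally uniformly in $x,y\neq0$.
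\end{claim}

\begin{proof}
The left-hand side is the kernel of $e^{-H_t}$, where $H_t$ has the potential $\sqrt tA(\sqrt t\,\cdot)$. This potential converges to $A_\infty$ locally uniformly off the origin. By Lemma \ref{lem_der} and \eqref{reg}, the kernels are locally equicontinuous off the origin. So it suffices to prove that $\langle e^{-H_t}f,f\rangle\rightarrow\langle e^{-H_\infty}f,f\rangle$ for $f\in C_c^\infty(\R^d\setminus\{0\})$.

Let $z>0$ and $u_t:=(z+H_t)^{-1}f$. Then $|u_t|\leq(z-\Delta)^{-1}|f|$, and the energies of $u_t$ are bounded. Any weak limit $u$ is bounded, has $u,D_\infty u\in L^2$, and solves $(z-D_\infty^2)u=f$ off the origin. A logarithmic cut-off at the origin shows that $u$ lies in the form domain of $H_\infty$. Thus $u=(z+H_\infty)^{-1}f$. So the Stieltjes transforms of the spectral measures of $f$ converge. Hence these measures, all of mass $\|f\|_2^2$ for large $t$, converge weakly.
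\end{proof}

Set
$$
\mathcal E_t(x,y):=t^{\frac d2}h(\sqrt t)^2k_t(x,y)-c_\sigma\sum_{j\leq n}\Psi_j(x)\overline{\Psi_j(y)}.
$$
Fix $0<\varepsilon<1$, and put $R:=\varepsilon\sqrt t$, $\mathcal A:=B_R\setminus B_{R/2}$. Note that $h(R)/h(\sqrt t)\rightarrow\varepsilon^\sigma$ as $t\rightarrow\infty$. By Claim \ref{cl_conv}, \eqref{model2} and the asymptotics of $\Psi_j$, for $t\geq t_0(\varepsilon)$,
\begin{equation}
\label{ann}
\sup_{\mathcal A\times\mathcal A}|\mathcal E_t|\leq\eta(\varepsilon)h(R)^2,\qquad\text{where }\eta(\varepsilon)\rightarrow0\text{ as }\varepsilon\downarrow0.
\end{equation}

We now carry \eqref{ann} inside the ball. If $v$ is $H$-harmonic in $B_R$, then $\|v\|_{(R)}\leq C\|v\|_{L^\infty(\mathcal A)}$. Indeed, $[v]$ is non-decreasing by Lemma \ref{lem_car}, and \eqref{mv} applies on the balls $B(x,\frac R2)$, $x\in B_{R/2}$. Apply this to $v=u_0-w_0$, with $w_0$ as in the proof of Lemma \ref{lem_it}, and use \eqref{wk}. The conclusion of that lemma becomes
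\begin{equation}
\label{it2}
|u_0(x)|\leq C\frac{h(|x|)}{h(R)}\Big(\|u_0\|_{L^\infty(\mathcal A)}+\sum_{j=1}^mR^{2j}\|u_j\|_{(R)}\Big),\qquad x\in B_R.
\end{equation}

Since the $\Psi_j$ are $H$-harmonic, for $l\geq1$ we have
\begin{align*}
|H_x^l\mathcal E_t(x,y)|&=t^{\frac d2}h(\sqrt t)^2\big|\langle H^le^{-\frac t2H}k_{t/4}(\cdot,y),k_{t/4}(\cdot,x)\rangle\big|\\
&\text{(by the spectral theorem and \eqref{diag})}\\
&\leq Ct^{-l}h(|x|)h(|y|).
\end{align*}
Use \eqref{it2} for $u_0=\mathcal E_t(\cdot,y)$ with $y\in\mathcal A$. By \eqref{ann},
$$
|\mathcal E_t(x,y)|\leq C(\eta(\varepsilon)+\varepsilon^2)h(|x|)h(R),\qquad x\in B_R,\quad y\in\mathcal A.
$$
Then use \eqref{it2} for $u_0=\overline{\mathcal E_t(x,\cdot)}=\mathcal E_t(\cdot,x)$ with $x\in B_R$. This gives
$$
|\mathcal E_t(x,y)|\leq C(\eta(\varepsilon)+\varepsilon^2)h(|x|)h(|y|),\qquad x,y\in B_R,
$$
where $C$ is independent of $\varepsilon$ and $t$. Theorem \ref{thm_as} follows. \hfill\qed

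\begin{proof}[Proof of Corollary \ref{cor_norm}]
By Minkowski's inequality and \eqref{diag},
$$
\|e^{-tH}f\|_2\leq Ct^{-\frac d4}h(\sqrt t)^{-1}\langle h(|\cdot|)|f|\rangle,
$$
which gives the upper bound. For the lower bound, take $f=\Psi_1\mathbf 1_{B_\rho}\neq0$. By Theorem \ref{thm_as},
$$
(2t)^{\frac d2}h(\sqrt{2t})^2\|e^{-tH}f\|_2^2\rightarrow c_\sigma\sum_{j\leq n}|\langle f,\Psi_j\rangle|^2>0.
$$
Bounded values of $t$ are covered because $\|e^{-tH}f\|_2$ decreases in $t$.
\end{proof}

\begin{remark}
\label{rem_ab}
For a single planar pole of flux $0<\beta<\frac12$, formula \eqref{model} gives $|k_t(x,y)|\approx e^{t\Delta}(x,y)(|x||y|/t)^\beta$ when $|x||y|/t$ is small. This matches \eqref{ub} also for $|y|\gg\sqrt t$, so $s$ cannot be replaced by $t$ there. For $\beta=\frac12$ and $\hat y=-\hat x$, the terms of \eqref{model} cancel in pairs, and the kernel vanishes.
\end{remark}

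\section{Proof of Theorem \ref{thm_many}: Poles and anyons}

\textbf{1.}~\emph{Upper bound in case} (a). By \eqref{flux}, $\mu_x=\beta(x,\cdot)^2$. Put $h_x:=h_{\mu_x}$. The function $\beta(x,\cdot)$ is constant on each of at most $N+1$ intervals. If it equals $b$ on $]r_1,r_2[$, then $h_x'\geq0$ implies
$$
h_x(r_2)\geq h_x(r_1)\cosh\big(b\log(r_2/r_1)\big)\geq\tfrac12(r_2/r_1)^bh_x(r_1).
$$
Hence $h_x(0+)/h_x(\sqrt s)\leq2^{N+1}\psi_s(x)$, and Theorems \ref{thm_crit}(\textit{ii}) and \ref{thm_expl} apply.

\medskip

\textbf{2.}~\emph{Upper bound in case} (b). Let $x\in\Omega$. By Theorem \ref{thm_crit}(\textit{ii}), it suffices to check \eqref{ell} at the centre $x$ for $h_x(r):=\exp\int_0^r\beta(x,\rho)\frac{d\rho}\rho$. The set $I(x,\cdot)$ is constant on each of at most $N^2$ intervals, and the estimates \eqref{ell} multiply. So we may assume that $I(x,\rho)=I$ for $r\leq\rho<R$. We may also assume that $R\geq64N^2r$, since otherwise \eqref{ell} is trivial.

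In each connected component of the graph $I$, move all the particles to the position of one of them. This gives a point $o$ with $|x-o|\leq N^2r$, and translation by $o$ preserves $(\Omega_I,A_I)$. The ball $B(x,\frac R2)$ does not meet the diagonals $z_j=z_k$ with $(j,k)\notin I$. So $A-A_I$ is a smooth gradient in it. Since $B(o,\frac R4)\subset B(x,\frac R2)$, we get $\mu_o=\sigma_I(\sigma_I+d-2)$ on $]0,\frac R4[$. Also $B(x,r)\subset B(o,2N^2r)$. Now \eqref{car}, applied at the centre $o$, gives
$$
\|u\|_{L^\infty(B(x,r))}\leq C(r/R)^{\sigma_I}\|u\|_{L^\infty(B(x,R))}
$$
for $u$ that is $H$-harmonic in $B(x,R)$, as required.

\medskip

\textbf{3.}~\emph{The bound on $\sigma_I$.} The argument is that of Chitra and Sen \cite{CS}. Let $D=\nabla-iA_I$, and let $J$ be multiplication by $i$ in $\mathbb C^N=\R^d$. The rotations $x\mapsto e^{i\vartheta}x$ preserve $(\Omega_I,A_I)$, and $A_I\cdot x=0$, $A_I\cdot Jx=\alpha|I|$. So in the definition of $\sigma_I$ it suffices to consider $0\neq v\in C_c^\infty(\Omega_I\cap S^{d-1})$ with $v(e^{i\vartheta}x)=e^{il\vartheta}v(x)$, $l\in\mathbb Z$.

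Write $\|D_\tau v\|^2/\|v\|^2=\gamma(\gamma+d-2)$, $\gamma\geq0$, and put $u:=|x|^\gamma e^{-|x|^2/2}v(\hat x)$. Then
$$
\|Du\|_2^2+\||x|u\|_2^2=(d+2\gamma)\|u\|_2^2,\qquad Jx\cdot Du=iqu,\quad q:=l-\alpha|I|.
$$
Since $A_I$ is closed on $\Omega_I$, the two components of $D\mp iJx$ in each complex coordinate have a constant commutator of modulus $2$. Therefore $\|(D\mp iJx)u\|_2^2\geq d\|u\|_2^2$. Expanding the square, we get $d+2\gamma\mp2q\geq d$. Thus $\gamma\geq|q|\geq\dist(\alpha|I|,\mathbb Z)$.

\medskip

\textbf{4.}~\emph{Two-sided bounds.} Put $\Psi:=\prod_j|x-a_j|^{\alpha_j}$ in case (a), and $\Psi:=\prod_{j<k}|z_j-z_k|^\alpha$ in case (b). Under the stated restrictions, $\beta(x,r)=\sum_{|a_j-x|\leq r}\alpha_j$ in case (a), and $\beta(x,r)\geq\alpha|I(x,r)|$ in case (b). So \eqref{ub} holds with the weights
$$
\prod_j\Big(1\wedge\frac{|x-a_j|}{\sqrt s}\Big)^{\alpha_j},\qquad\prod_{j<k}\Big(1\wedge\frac{|z_j-z_k|}{\sqrt s}\Big)^\alpha,
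$$
respectively.

On $\Omega$ the function $\log\Psi$ is pluriharmonic and $A=J\nabla\log\Psi$. Hence ${\rm div}A=0$, $A\cdot\nabla\Psi=0$ and $\Delta\Psi=|A|^2\Psi$, so that $D^2\Psi=0$ on $\Omega$. Moreover, $\Psi$ is locally bounded, $D\Psi\in L^2_{\loc}(\R^d)$, and $\R^d\setminus\Omega$ is a finite union of affine subspaces of codimension two. Logarithmic cut-offs show that $\Psi$ is $H$-harmonic in $\R^d$. By Lemma \ref{lem_cut}(\textit{ii}), $e^{-tH}\Psi=\Psi$.

Finally, \eqref{compat} holds on $\Omega$ with $m=1$, $c_2=2$. To see this, apply to each factor the inequality
$$
\Big(1\wedge\frac{\rho}{\sqrt t}\Big)\frac{\rho+2|x-y|}{\rho}\leq1+\frac{2|x-y|}{\sqrt t},\qquad\rho>0.
$$
Proposition \ref{prop_low} completes the proof. \hfill\qed

\appendix

\section{Time derivatives of the heat kernel}

The following fact is well known, cf.\ \cite{D}. We include the proof to show that the constants do not depend on $H$.

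\begin{lemma}
\label{lem_der}
If $H\geq0$ is self-adjoint and satisfies \eqref{dom}, then
$$
|(H^je^{-tH})(x,y)|\leq C(d,j)\,t^{-\frac d2-j}e^{-c|x-y|^2/t},\qquad j\geq0,
$$
with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
Let $f_1,f_2\in L^1\cap L^2$ have unit $L^1$ norms and supports at distance $\rho$. The function $g(z):=\langle e^{-zH}f_1,f_2\rangle$ is holomorphic for $\Real z>0$. Since $\|e^{-\tau H}\|_{1\rightarrow2}^2\leq(8\pi\tau)^{-\frac d2}$, we have $|g|\leq Ct^{-\frac d2}$ in the disc $|z-t|\leq\frac t2$. On its real diameter, \eqref{dom} gives $|g|\leq Ct^{-\frac d2}e^{-\rho^2/6t}$. By the two-constants theorem in each half-disc, $|g|\leq Ct^{-\frac d2}e^{-c\rho^2/t}$ for $|z-t|\leq\frac t4$. Cauchy's formula now bounds $g^{(j)}(t)$, and it remains to shrink the supports of $f_1$ and $f_2$.
\end{proof}

\end{document}
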